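\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}\newcommand{\WW}{\mathbb W}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\dbar}{\bar\partial}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Res}{\mathrm{Res}}\newcommand{\Fal}{\mathrm{Fal}}

\begin{document}
\title[A Lang--Silverman inequality for cycles]{A Lang--Silverman Inequality for Algebraic Cycles over Function Fields}
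\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Notation and Convention}

Variations of Hodge structure are polarized, and $|\cdot|$ is the Hodge norm. In weight $k$, we write $V^p$ for the component of type $(p,k-p)$, and $Y$ for the operator that multiplies $V^p$ by $p$. In a local coordinate $w$ on a Riemann surface, the flat connection is $(\partial+\theta)\,dw+(\dbar+\theta^*)\,d\bar w$. Here $\partial,\dbar$ are the parts of a unitary connection preserving each $V^p$, and $\theta:V^p\to V^{p-1}$ is the Higgs field. Flatness means
\[
[\dbar,\theta]=[\partial,\theta^*]=0,\qquad [\partial,\dbar]=-[\theta,\theta^*].
\]
Densities such as $|\theta|^2$ and $\partial\dbar u$ are integrated against Lebesgue measure in $w$. The integrals do not depend on $w$.

A connected $\QQ$-group is called anisotropic if it contains no nontrivial split torus and no nontrivial rational unipotent element. For a disc $B\subset\CC$, $LB$ is the concentric disc with $L$ times the radius.

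\section{Introduction}

Lang conjectured that the canonical height of a non-torsion rational point on an elliptic curve is at least a fixed multiple of the height of the curve. Silverman extended the conjecture to abelian varieties. Over complex function fields, Hindry and Silverman \cite{HS} settled the case of elliptic curves, and the following theorem is recent \cite{LY}.

\begin{theorem*}[Looper--Yap]
Let $C$ be a complex curve of gonality at most $d$, let $A/\CC(C)$ be an abelian variety of dimension $g$ with trivial trace, and let $\mathcal L$ be a symmetric ample line bundle on $A$. If $P\in A(\CC(C))$ generates a Zariski dense subgroup, then $\hat h_{\mathcal L}(P)\ge c(g,d)\max\{h_{\Fal}(A),1\}$ with $c(g,d)>0$.
\end{theorem*}

Gao and Gu \cite{GG} found a second proof, with explicit constants.

Beilinson \cite{Be} and Bloch \cite{Bl} extended the canonical height to homologically trivial cycles of any dimension. Over $\CC(C)$, such a cycle gives a normal function, which is a section of a family of intermediate Jacobians, and the height depends only on this section. One can therefore ask for the Lang--Silverman inequality for cycles, or more generally for normal functions. Lower bounds are known for particular cycles: Gao and Zhang \cite{GZ} proved one for the Ceresa and Gross--Schoen cycles over a dense open subset of $\mathcal M_g$. We know of no bound that is uniform in both the variety and the cycle when the intermediate Jacobians are not algebraic. The arguments of \cite{LY,GG} use sections of an ample line bundle on $A$, and these are not available on a general intermediate Jacobian.

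We prove the inequality for all cycles on abelian varieties whose monodromy comes from a quaternion division algebra. It follows from a theorem on variations of Hodge structure with arbitrary Hodge numbers. We do not answer the question for all variations: isotropic monodromy groups such as $\Sp_{2g}$ are not covered. Our constants are not effective.

The proof is a volume estimate around the zero section. Estimates of this kind are due to Hwang and To \cite{HT1,HT2}, and Bakker and Tsimerman \cite{BT} used them to bound torsion. Li \cite{Li} combined them, on compact Shimura surfaces, with the observation that bounded elements of an arithmetic group of large discriminant belong to a smaller group. We use the same combination to bound lattice vectors from below. Two further tools are needed here. The first is an estimate valid for any Hodge numbers, where the Hodge norm is no longer logarithmically subharmonic. The second is a limit construction for curves of bounded gonality, modelled on the theorem of Benjamini and Schramm \cite{BS} that limits of planar graphs are recurrent.

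The general setting is as follows; the heights are recalled in Section~\ref{sec:background}.
\begin{equation}\label{set:vhs}\tag{\textbf{Hodge}}
\parbox{\dimexpr\linewidth-7em}{\strut
$C$ is a smooth projective complex curve of gonality at most $d$, and $\VV$ is an integral variation of Hodge structure of weight $-1$ on a dense Zariski open subset $U\subset C$. Its lattice is $V_\ZZ$, its integral polarization is $Q$, and its monodromy group is $\Gamma$. The identity component $G$ of the Zariski closure of $\Gamma$ is nontrivial and anisotropic, with Lie algebra $\g$. The Griffiths height is $h(\VV)$, and $\ell(\VV)$ is the infimum of $|v|_x$ over $x\in U$ and $0\ne v\in V_\ZZ$.\strut}
\end{equation}
Call a rational representation of $G$ \emph{moving} if no nontrivial connected semisimple $\QQ$-subgroup of $G$ fixes a nonzero vector. For example, $V_\QQ$ is moving if $\Gamma$ spans a division algebra.

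\begin{theorem}\label{thm:vhs}
In the setting \eqref{set:vhs}, there is $c>0$, depending only on $d$ and the Hodge numbers, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $V_\QQ$ is moving, every non-torsion admissible normal function $\nu$ satisfies
\[\hat h(\nu)\ge c\,\ell(\VV)^2\,h(\VV).\]
\item If $\g$ is moving and $V_\QQ$ has no nonzero $G$-stable isotropic subspace, then $\ell(\VV)\ge c$.
\end{enumerate}
\end{theorem}

For abelian varieties we use the next setting.
\begin{equation}\label{set:quat}\tag{\textbf{Quat}}
\parbox{\dimexpr\linewidth-7em}{\strut
$A$ is a non-isotrivial polarized abelian variety of dimension $g$ over $\CC(C)$, where $C$ has gonality at most $d$. There are a quaternion division algebra $\mathcal B$ over a number field $K$ and a homomorphism of $\QQ$-groups $\Res_{K/\QQ}\SL_1(\mathcal B)\to\GL(H_1(A,\QQ))$ which sends $-1$ to $-1$, and whose image contains the connected monodromy group of $A$.\strut}
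\end{equation}
The condition on monodromy holds if $\mathrm{End}^0(A)$ contains a totally indefinite quaternion division algebra of dimension $2g$ over $\QQ$. It also holds if $\mathrm{End}^0(A)$ contains a Rosati-stable CM field of degree $g$ with signature $(2,0)$ at some place, and for Mumford's families of fourfolds.

\begin{theorem}\label{thm:cycles}
In the setting \eqref{set:quat}, let $\zeta$ be a homologically trivial cycle of any dimension on $A$, defined over $\CC(C)$, whose Abel--Jacobi normal function $\nu_\zeta$ is not torsion. Then
\[\hat h(\nu_\zeta)\ge c(g,d)\,h_{\Fal}(A),\]
where $h_{\Fal}$ is the stable Faltings height and $c(g,d)>0$ depends only on $g$ and $d$.
\end{theorem}

The constant is independent of $K$, $\mathcal B$, the polarization, the genus of $C$ and the places of bad reduction. Linear growth is best possible, since pulling back by a self-map of $\PP^1$ multiplies both heights by its degree.

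\section{Background}\label{sec:background}

We recall the two heights, reduce to complete curves, and prove the theorem of the fixed part on the surfaces that will arise as limits.

\subsection{Normal functions and heights}\label{sub:heights}

Let $\mathcal V$ be the holomorphic bundle underlying $\VV$. A normal function is a holomorphic section $\nu$ of $\mathcal V/(F^0+V_\ZZ)$ whose local lifts have covariant derivative in $F^{-1}$. Since $\mathcal V/F^0\cong V_\RR$, it is locally a smooth function with values in $V_\RR$, defined up to $V_\ZZ$. Put
\[
\hat h(\nu)=\int_U|d\nu|^2,\qquad h(\VV)=\frac1\pi\int_U|\theta|^2 .
\]
Both are multiplied by the degree under finite base change.

Suppose $U=C$. Then $h(\VV)=\sum_p\deg F^p$. Moreover $d\nu=\alpha+\bar\alpha$ for a $(1,0)$-form $\alpha$ with values in $V^{-1}$. Hence, up to a universal factor, $\hat h(\nu)$ is the cup square under $Q$ of the class of $\nu$ in $H^1(C,\VV)$, which is the geometric height of \cite{Be}. For a cycle on $A$ we form it with the polarization that $H_1(A)$ induces on its exterior powers.

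In \eqref{set:vhs}, pass to the cover on which $V_\ZZ/3$ is constant. Its degree is bounded in terms of the rank, so the gonality stays bounded, and $\Gamma$ becomes torsion-free. Local monodromies are quasi-unipotent \cite{Sch}. They have finite order because $G$ is anisotropic, so they are trivial, and $\VV$ extends to $C$. An admissible normal function \cite{Sa} extends as well: the existence of the relative weight filtration makes its local monodromy trivial, and its Hodge filtration extends by admissibility. Normal functions of cycles are admissible. \emph{From now on, $U=C$ and $\Gamma$ is torsion-free.} Since $\Gamma$ is infinite, $\theta\not\equiv0$.

\subsection{The mixed period domain}

Fix the Hodge numbers and the symplectic space $V_\RR$, and let $D$ be the period domain. Let $X=D\times V_\RR$ be the total space of $\mathcal V/F^0$ over $D$, and let $z:X\to V_\RR$ be the second projection. The group $\mathcal G=\Sp(V_\RR)\ltimes V_\RR$ acts transitively and holomorphically on $X$, with compact stabilizers. Fix an invariant Hermitian metric on $X$.

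\begin{lemma}\label{lem:discrete}
There is $r_0>0$, depending only on the Hodge numbers, such that
\begin{enumerate}[label=(\roman*)]
\item an element of $\mathcal G$ with linear part in $\Gamma\setminus\{1\}$ moves every point of $X$ by at least $r_0$;
\item translation by $v$ moves by at least $r_0$ every point at which $|v|\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) follows from homogeneity. If $\gamma\in\Gamma$ moves a point of $D$ very little, it is close to the compact stabilizer of that point. So some power $\gamma^a$, with $a\ge1$ bounded, satisfies $|\gamma^a-1|<1$ there. The integer matrix $\gamma^a-1$ is then nilpotent. Thus $\gamma^a=1$ and $\gamma=1$.
\end{proof}

\subsection{Variations on parabolic surfaces}

A connected Riemann surface is \emph{parabolic} if every compact subset admits compactly supported cutoff functions, equal to $1$ on it, of arbitrarily small Dirichlet energy. This includes compact surfaces. The next lemma extends theorems of Griffiths and Deligne.

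\begin{lemma}\label{lem:fixed}
For a real variation of Hodge structure on a parabolic surface, the Zariski closure of the monodromy is reductive. At every point, its complex Lie algebra contains $\theta$ and is normalized by $Y$.
\end{lemma}
\begin{proof}
Let $v$ be a local flat generator of a flat complex line in a tensor construction, and let $\varphi=\log|v|^2$. The form $d\varphi$ is globally defined. At a point where $|v|=1$, write $\theta v=xv+u$ and $\theta^*v=\bar xv+u'$ with $u,u'\perp v$. Then
\[\partial\varphi=-2x,\qquad \partial\dbar\varphi=2(|u|^2+|u'|^2).\]
From $[Y,\theta]=-\theta$ we get $x=\langle Yv,u'\rangle-\langle u,Yv\rangle$. Hence $|\partial\varphi|^2\le c\,\partial\dbar\varphi$. Integration by parts gives $\int\chi^2\partial\dbar\varphi\le c'\int|d\chi|^2$ for every cutoff $\chi$. So $\partial\dbar\varphi=0$, and $\theta v=\theta^*v=0$.

Apply this to the determinant of a flat subbundle. The subbundle is preserved by $\theta$, $\theta^*$ and the unitary connection, so its orthogonal complement is flat. The Zariski closure is therefore reductive, and equals the group fixing all its invariant tensors. An invariant tensor is killed by $\theta$ and $\theta^*$ and is parallel for the unitary connection. The same then holds for its Hodge components, which are thus invariant. So $\theta$ kills the spaces of invariant tensors, and $Y$ preserves them.
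\end{proof}

\section{Geometry of curves of bounded gonality}\label{sec:limits}

We show that a curve of bounded gonality, seen from a suitable point, is close to a parabolic surface. We then compare the monodromy of the two. The data are the following.
\begin{equation}\label{set:seq}\tag{\textbf{Seq}}
\parbox{\dimexpr\linewidth-7em}{\strut
$C_n$ are projective curves of gonality at most $d$, the subgroups $\Lambda_n\subset\mathcal G$ are discrete and torsion-free, and $f_n:C_n\to\Lambda_n\backslash X$ are nonconstant holomorphic maps with area measures $\mu_n$. The induced $\Lambda_n$-covering, possibly disconnected, is $\tilde C_n\to C_n$, with equivariant map $\tilde f_n:\tilde C_n\to X$. Every element of $\Lambda_n\setminus\{1\}$ moves every point of $\tilde f_n(\tilde C_n)$ by at least $r_0$.\strut}
\end{equation}
We may translate $\tilde f_n$ by an element of $\mathcal G$ and conjugate $\Lambda_n$ accordingly.

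\subsection{Parabolic limits}

\begin{proposition}\label{prop:limit}
In the setting \eqref{set:seq}, let $E_n\subset C_n$ be Borel sets with $\mu_n(E_n)\ge\delta\mu_n(C_n)$ for a fixed $\delta>0$. Let $\lambda_n$ be measures with $\lambda_n(C_n)=o(\mu_n(C_n))$. After translating and passing to a subsequence, there are rational functions $t_n$ on $C_n$ and a finite set $P\subset\CC$ such that the following hold for $\Phi_n=(t_n,\tilde f_n)$ and $T=(\CC\setminus P)\times X$.
\begin{enumerate}[label=(\roman*)]
\item The cycles $\Phi_{n*}[\tilde C_n]$ converge on $T$ to an analytic $1$-cycle $Z$, as currents and in support. The groups $\Lambda_n$ converge in the Chabauty topology to a discrete group $\Lambda$ acting freely on $Z$.
\item For every compact $O\subset T$, the lift of $\lambda_n$ gives $\Phi_n^{-1}(O)$ mass tending to $0$.
\item Some irreducible component $Z_0$ of $Z$ has nonconstant projection to $X$ and contains a limit of points $\Phi_n(x_n)$, with $x_n$ lying over $E_n$.
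\item The quotient $\Sigma$ of the normalization of $Z_0$ by the stabilizer $\Lambda_0\subset\Lambda$ of $Z_0$ is parabolic.
\end{enumerate}
\end{proposition}
\begin{proof}
Constants in this proof are independent of $n$, which we often omit. Let $M=\mu(C)$, and let $t:C\to\PP^1$ have degree at most $d$. The measures $\tau=t_*\mu$ and $\tau'=t_*(\mu|_E)$ on $\CC$ are absolutely continuous.

\smallskip\noindent\emph{Many discs of definite mass.}
Holomorphic curves in $X$ have bounded mean curvature, and the injectivity radius along $f(C)$ is bounded below. The Sobolev inequality of Hoffman and Spruck \cite{HoSp} therefore gives $\|\chi\|_{L^2(\mu)}\le c\int(|\nabla\chi|+\chi)\,d\mu$ for $\chi\ge0$ whose support has sufficiently small area; branch points can be cut off at no cost. By Cauchy--Schwarz, there are $a_0,c_0>0$ with
\begin{equation}\label{eq:fk}
\int\chi^2\,d\mu\le c_0\int|d\chi|^2\qquad\text{whenever }\mu(\operatorname{supp}\chi)\le a_0 .
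\end{equation}
Taking $\chi=1$ shows that $M>a_0$.

For an annulus $A=\{r\le|w-a|<R\}$ with $r\ge0$, put $2A=\{r/2\le|w-a|<2R\}$. Grigor'yan, Netrusov and Yau \cite{GNY}, refining work of Korevaar, proved that for every finite non-atomic measure on $\CC$ and every $k$ there are $k$ annuli with disjoint doubles, each carrying at least a fraction $c/k$ of the measure. Here $c>0$ is absolute. Apply this to $\tau'$ with $k=\lceil2M/a_0\rceil$. We obtain at least $M/a_0$ annuli with disjoint doubles such that
\[\tau'(A)\ge c_1,\qquad \tau(2A)\le a_0 .\]

Each such $A$ meets some concentric ring $\{\varrho\le|w-a|<2\varrho\}$ in $\tau'$-mass at least a constant $c_2>0$. Otherwise, cut $A$ into three concentric parts of equal $\tau'$-mass. The inner and outer parts each span at least $c_1/(3c_2)-1$ such rings. A logarithmic cutoff, equal to $1$ on the middle part and to $0$ outside $A$, pulls back to a function of energy $O(dc_2/c_1)$ on $C$. This contradicts \eqref{eq:fk} if $c_2$ is small.

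Cover that part of $A$ by boundedly many discs of radius $\varrho/8$ centered in it. In this way we find at least $M/a_0$ disjoint discs $B$, which we call \emph{marked}, with
\[\tau'(B)\ge c_3,\qquad\tau(2B)\le a_0 .\]

\smallskip\noindent\emph{Choice of one disc.}
This step adapts \cite[Lemma 2.3]{BS}. Call a dyadic square \emph{$s$-branching} if at least two of its four children have $\tau$-mass at least $s$. The squares of mass at least $s$ form a forest with at most $M/s$ leaves, so at most $M/s$ squares are $s$-branching.

For an integer $L\ge1$, call a marked disc $B$ of radius $\rho$ \emph{$L$-bad} if $LB$ meets an $s_L$-branching square with side in $[\rho/L,L\rho]$. Marked discs are disjoint, so one square accounts for $O_L(1)$ of them. We can thus choose the numbers $s_L$ so that at most a third of the marked discs are bad for some $L$.

Write $\Delta(p,r)$ for the disc with center $p$ and radius $r$, and put
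\[W_L(B)=\{p\in LB:\ \tau(\Delta(p,\rho/L))\le L\}.\]
A point $p$ lies in $W_L(B)$ for only $O_L(1)$ marked discs. Indeed, let $\rho^*$ be the largest of their radii. Those with $\rho\le\rho^*/(L^2+L)$ lie in $\Delta(p,\rho^*/L)$, so there are at most $L/c_3$ of them. The others have comparable radii and lie in $\Delta(p,(L+1)\rho^*)$.

Now $\lambda_n(C_n)=o(M)$. So if $L_n\to\infty$ slowly enough, at most a third of the marked discs satisfy $t_*\lambda_n(W_{L_n}(B))>1/L_n$. Choose a marked disc outside both exceptional families, and change $t_n$ by an affine map so that it is the unit disc $B$.

Pass to a subsequence along which the $\tau_n$-mass of each rational disc converges in $[0,\infty]$. Let $P$ be the set of points all of whose neighborhoods have mass tending to infinity. Then $|P|\le4$. For suppose there were five such points, and cover a disc around them by four dyadic squares of bounded size. One of these squares contains large mass near two of the points. It thus contains two disjoint dyadic squares, of size bounded below, whose masses tend to infinity. Their smallest common ancestor makes $B$ bad for a fixed $L$ and large $n$, a contradiction.

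Every compact subset of $\CC\setminus P$ has bounded $\tau_n$-mass and lies in $W_{L_n}(B)$ for large $n$. Its $t_*\lambda_n$-mass therefore tends to $0$. Also $P\cap2B=\emptyset$.

\smallskip\noindent\emph{The limit.}
Lelong's inequality bounds from below the area of a holomorphic curve in a small ball centered on it. Hence the image of $t^{-1}(B)$ in $\CC\times\Lambda_n\backslash X$ is covered by boundedly many small balls centered on it. One of them carries $\mu|_E$-mass bounded below. Translate so that the second coordinate of its center is a fixed point $x_0\in X$.

For compact $O\subset T$, the map $\Phi_n^{-1}(O)\to C_n$ has bounded multiplicity, by the displacement hypothesis. This gives (ii), and shows that the cycles have locally bounded area. Bishop's compactness theorem for analytic cycles \cite{Bi} and Chabauty compactness give (i).

The lifts of $\mu_n|_{E_n}$ have a nonzero weak limit on $T$. It is dominated by the area measure that $X$ induces on $Z$, which gives (iii).

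Finally, $\Lambda\backslash Z$ has finite area over compact subsets of $\CC\setminus P$. By Lelong's inequality it is proper over $\CC\setminus P$. So $\Sigma$ is either compact or a finite branched cover of $\CC\setminus P$. In both cases it is parabolic.
\end{proof}

\subsection{Monodromy of the limit}

Assume in addition that the $D$-component of $\tilde f_n$ is a period map. Assume also that the linear parts of $\Lambda_n$ preserve a lattice $V_n\subset V_\RR$, and that their Zariski closure has anisotropic identity component $G_n$. The next argument uses integrality of traces as in \cite{De}.

\begin{proposition}\label{prop:mono}
Suppose that $z$ is constant on $Z_0$. There are $\gamma_1,\dots,\gamma_r\in\Lambda_0$, and $\gamma_{i,n}\in\Lambda_n$ converging to them, with the following properties. Let $\Pi$ be the free group on $u_1,\dots,u_r$, and let $\rho,\rho_n$ send $u_i$ to the linear parts of $\gamma_i,\gamma_{i,n}$. Let $H,H_n$ be the derived groups of the identity components of the Zariski closures of their images, with Lie algebras $\h,\h_n$. Then, for large $n$:
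\begin{enumerate}[label=(\roman*)]
\item $H$ is semisimple and nontrivial, and $Y$ normalizes $\h_\CC$ at each point of $Z_0$;
\item $\rho_n$ is semisimple and conjugate to $\rho$ over $\CC$;
\item there are $S_a\in\ZZ[\Pi]$, independent of $n$, such that the $\rho_n(S_a)$ form a basis of $\h_n$ and the $\rho(S_a)$ form a basis of $\h$.
\end{enumerate}
In particular, $H_n$ is a nontrivial connected semisimple $\QQ$-subgroup of $G_n$.
\end{proposition}
\begin{proof}
Horizontality is the vanishing of a smooth semipositive $(1,1)$-form, so it passes to $Z$. Thus $\Sigma$ carries a variation with $\theta\not\equiv0$, whose monodromy is the linear part of $\Lambda_0$. By Lemma~\ref{lem:fixed}, its Zariski closure $R$ is reductive and is normalized by $Y$. The derived group of $R^0$ is nontrivial, because $\theta$ is nilpotent.

Choose the $\gamma_i$ so that the Zariski closure $R_1$ of $\rho(\Pi)$ has the largest possible dimension. Then $R_1^0$ is normal in $R$, hence reductive. The image of $\Lambda_0$ in $R/R_1^0$ is locally finite, so it is virtually abelian by the Jordan--Schur theorem. Therefore $H$ is the derived group of $R^0$. This proves (i) and shows that $\rho$ is semisimple.

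The representation $\rho_n$ is semisimple because $G_n$ has no nontrivial unipotent $\QQ$-subgroup. Its traces are integers converging to those of $\rho$. By Procesi's theorem \cite{Pr}, a semisimple representation of $\Pi$ of given dimension is determined up to conjugacy by the traces of finitely many fixed words. This proves (ii).

The Lie algebra $\h_n$ lies in the linear span of $\rho_n(\Pi)$. Choose the $S_a$ for one large $n$. By (ii), they work for all large $n$ and for $\rho$.
\end{proof}

\section{Energy bounds}\label{sec:energy}

Let $\WW$ be a variation on a Riemann surface, with $W^p=0$ for $p<-m$. A \emph{horizontal section} is a smooth section $s=s_1+\dots+s_m$, with $s_i\in W^{-i}$, such that
\begin{equation}\label{eq:horizontal}
\dbar s_i=-\theta^*s_{i+1},\qquad \partial s_{i+1}=-\theta s_i\qquad(1\le i\le m,\ s_{m+1}=0).
\end{equation}
Equivalently, $s$ is a holomorphic section of $\mathcal W/F^0$ satisfying Griffiths transversality. Two examples will be used: a lift of a normal function, and the class of a flat vector modulo $F^0$. We assume that $s$ vanishes on no connected component, so its zeros are isolated.

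When $m=1$, the function $\log|s|$ is subharmonic. For larger $m$, we give the components different exponents. Put
\[
a_i=|s_i|^2,\quad q_i=2^{m+1-i},\quad N=\sum_ia_i^{q_i},\quad p_i=\frac{a_i^{q_i}}N,\quad x_i=q_i\,\partial\log a_i ,
\]
omitting components that vanish identically. Let $x=\sum p_ix_i=\partial\log N$. Write $\partial s_i=\alpha_is_i+u_i$ and $\dbar s_i=\beta_is_i+v_i$ with $u_i,v_i\perp s_i$. Then
\[e_i=\bigl(|u_i|^2+|v_i|^2+|\theta s_i|^2+|\theta^*s_i|^2\bigr)/a_i\]
is the energy density of the line $[s_i]$ with respect to the flat connection. The \emph{energy} of $s$ is the density
\[e(s)=\sum_ip_ie_i+\frac12\sum_ip_i|x_i-x|^2 .\]

\subsection{The energy of a neighborhood of the zero section}

\begin{proposition}\label{prop:energy}
Let $0<\eta\le1/2$, and suppose that $\{N\le2\eta\}$ is compact. Then
\[\int_{N\le\eta}e(s)\le c(m)\int_{\eta\le N\le2\eta}|\partial\log N|^2 .\]
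\end{proposition}
\begin{proof}
Flatness and \eqref{eq:horizontal} give $\partial\dbar s_i=\theta^*\theta s_i$ and $\dbar\partial s_i=\theta\theta^*s_i$. Hence
\[\partial\dbar a_i=|\partial s_i|^2+|\dbar s_i|^2+|\theta s_i|^2+|\theta^*s_i|^2 .\]
With $y_i=\partial\log a_i=\alpha_i+\bar\beta_i$, this becomes
\[\partial\dbar\log a_i=e_i-2\operatorname{Re}(y_i\beta_i)+2|\beta_i|^2 .\]
The last two terms together are at least $-\frac12|y_i|^2$. We also have $\beta_i=-\langle s_{i+1},\theta s_i\rangle/a_i$, so $|\beta_i|^2\le e_ia_{i+1}/a_i$. Hence the same two terms are at least $-\frac12e_i-2|y_i|^2a_{i+1}/a_i$. Since $q_i\ge2$, we obtain
\[q_i\,\partial\dbar\log a_i\ge e_i-\epsilon_i|x_i|^2,\qquad \epsilon_i=\min\{\tfrac14,\ a_{i+1}/a_i\}.\]

Now use the identity
\[\partial\dbar\log N=\sum_ip_iq_i\,\partial\dbar\log a_i+\sum_ip_i|x_i-x|^2\]
and the inequality $|x_i|^2\le2|x_i-x|^2+2|x|^2$. They give
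\[\partial\dbar\log N\ge e(s)-2|x|^2\sum_ip_i\epsilon_i .\]
Let $\kappa=2^{-m}$. We have $\epsilon_m=0$. For $i<m$ and $N\le1$, the choice of exponents gives
\[p_i\epsilon_i\le a_i^{q_i-1}a_{i+1}/N\le N^{1/q_{i+1}-1/q_i}\le N^\kappa .\]

Choose $\psi$ with $\psi'(L)=\exp(2me^{\kappa L}/\kappa)$, so that $\psi''=2me^{\kappa L}\psi'$. Then
\[\partial\dbar\,\psi(\log N)\ge e(s)\qquad\text{almost everywhere on }\{0<N\le1\}.\]
The function $\psi(\log N)$ is smooth where $N>0$ and tends to $-\infty$ at the zeros of $s$. So the inequality holds as distributions on $\{N<1\}$. Multiply it by $\chi(\log N)$, where $\chi$ decreases from $1$ to $0$ between $\log\eta$ and $\log2\eta$, and integrate by parts. The result follows because $\psi'$ is bounded on $(-\infty,0]$.
\end{proof}

\subsection{Sections of small energy}

We return to Proposition~\ref{prop:mono}. Let $W$ be a tensor construction on $V_\RR$, and let $\WW$ be the induced variation on $\tilde C_n$.

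\begin{proposition}\label{prop:line}
Let $s^{(n)}$ be horizontal sections of $\WW$ on $\tilde C_n$ that are equivariant, up to sign, under each $\gamma_{i,n}$. Suppose that each point of $Z_0$ has a neighborhood $O\subset T$ with $\int_{\Phi_n^{-1}(O)}e(s^{(n)})\to0$. Then $H$ fixes a nonzero vector $w\in W_\CC$. Moreover, $w\in W^p$ for some $p<0$ at some point of $Z_0$, and $[w]$ is a limit of lines spanned by components of the $s^{(n)}$.
\end{proposition}
\begin{proof}
Attach to a point $y\in\tilde C_n$, other than a zero of $s^{(n)}$, the probability measure $\sigma_y=\sum_ip_i\delta_{[s_i]}$ on $\PP(W_\CC)$. We have $\partial p_i=p_i(x_i-x)$. So for every smooth function $\phi$ on $\PP(W_\CC)$,
\[|d\langle\sigma_y,\phi\rangle|^2\le c_\phi\,e(s^{(n)})\]
over any fixed compact subset of $T$.

Let $b$ be the multiplicity of $Z_0$ in $Z$. Let $Z_0'$ be the set of points of $Z_0$ at which the support of $Z$ is smooth; it is connected and $\Lambda_0$-invariant. Around a point of $Z_0'$, choose a small polydisc $\Delta\times\Delta'$ in which $Z$ is $b[\Delta\times0]$. For large $n$, the map $\Phi_n^{-1}(\Delta\times\Delta')\to\Delta$ is proper of degree $b$. Average $\sigma_y$ over the fiber at $w'\in\Delta$. This gives a probability measure $\sigma^{(n)}_{w'}$ with at most $bm$ atoms.

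The functions $w'\mapsto\langle\sigma^{(n)}_{w'},\phi\rangle$ are bounded, are $C^1$ off a discrete set, and have Dirichlet energy tending to $0$. Apply the Poincar\'e inequality to a countable dense set of functions $\phi$. Along a subsequence, $\sigma^{(n)}_{w'}$ then converges for almost every $w'$ to a measure $\sigma$ independent of $w'$. This measure has at most $bm$ atoms. At almost every point of $\Delta\times0$, each atom lies in $\PP(W^p)$ for some $p<0$.

The measure $\sigma$ is characterized by the convergence of currents
\[\Phi_{n*}\bigl(\langle\sigma_y,\phi\rangle[\tilde C_n]\bigr)\longrightarrow\langle\sigma,\phi\rangle\,Z\qquad\text{on }\Delta\times\Delta'.\]
Indeed, for $\phi\ge0$ any limit is a positive current dominated by a multiple of $Z$. It is thus a function times $Z$, and the function is found by pushing forward to $\Delta$. So overlapping polydiscs give the same $\sigma$.

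Join a point of $Z_0'$ to its images under the $\gamma_i$ by finite chains of polydiscs. Equivariance shows that $\rho(\Pi)$ preserves $\sigma$, and hence permutes its finitely many atoms. The connected group $H$ fixes each of these lines. Being semisimple, it fixes their vectors.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

Both parts of Theorem~\ref{thm:vhs} are proved by contradiction, in three steps.
\begin{enumerate}
\item We choose a family of horizontal sections and show that they tend to zero along the limits of Section~\ref{sec:limits}.
\item We deduce that the shell $\{\eta\le N\le2\eta\}$ has negligible area. By Proposition~\ref{prop:energy}, the energy inside it is negligible too.
\item We apply Proposition~\ref{prop:line} to get a fixed vector that cannot exist.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:vhs}(a)}
\setcounter{step}{0}

This part does not use the integrality of $Q$, so we may rescale the lattice and assume $\ell(\VV)=1$. Suppose that there are examples $(C_n,\VV_n,\nu_n)$, with lattices $V_n$ and monodromy groups $\Gamma_n$, such that $\hat h(\nu_n)/h(\VV_n)\to0$. Choose factorials $M_n\to\infty$ so slowly that $M_n^2\hat h(\nu_n)=o(h(\VV_n))$.

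Let $\Lambda_n=\Gamma_n\ltimes M_nV_n$. Let $f_n$ be given by the period map and by $M_n\nu_n$, regarded as a section of $V_\RR/M_nV_n$. Lemma~\ref{lem:discrete} puts us in the setting \eqref{set:seq}. The measure $\mu_n$ is comparable to $|\theta|^2+|dz|^2$, and $\int_{C_n}|dz|^2=o(\mu_n(C_n))$.

Let $\delta_n:C_n\to\RR$ be the Hodge distance from $z$ to the finer lattice $V_n$. We use the horizontal sections $z-v$ modulo $F^0$, for $v\in V_n$. None vanishes on an open set, because $\nu_n$ is not torsion.

\begin{step}
\textit{In any limit given by Proposition~\ref{prop:limit} with $\lambda_n\ge|dz|^2$, one of these sections is equivariant under the $\gamma_{i,n}$ and tends to $0$ along $Z_0$.}

The energy of $z$ is comparable to the integral of a smooth semipositive $(1,1)$-form. By Proposition~\ref{prop:limit}(ii), $z$ is therefore constant on $Z_0$, and Proposition~\ref{prop:mono} applies. After a further fixed translation we have $z=0$ on $Z_0$, so the $\gamma_i$ are linear. The translations have moved the origin to a point $a_n$, so the lattice of our sections is now $a_n+V_n$. Since $\gamma_{i,n}\to\gamma_i$,
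\begin{equation}\label{eq:almostfixed}
(\rho_n(u_i)-1)a_n\in M_nV_n+o(1).
\end{equation}

The representation $\rho_n$ is semisimple. It has no fixed vector, because $V_n\otimes\QQ$ is moving. So the image of the augmentation ideal of $\QQ[\Pi]$ contains the identity. That is, there are $b\ge1$ and $P_i\in\ZZ[\Pi]$ with
\[\sum_i\rho_n(P_i)(\rho_n(u_i)-1)=b .\]
They can be taken independent of $n$, since the $\rho_n$ are conjugate. By \eqref{eq:almostfixed}, $ba_n\in M_nV_n+o(1)$. For large $n$ we have $b\mid M_n$, so there are $w_n\in a_n+V_n$ with $w_n\to0$.

The vector $\gamma_{i,n}w_n-w_n$ lies in $V_n$ and tends to $0$. It vanishes for large $n$, since $\ell(\VV_n)=1$. The section $s^{(n)}=z-w_n$ modulo $F^0$ is as required.
\end{step}

\begin{step}
\textit{The energy is negligible.}

For each $\epsilon>0$ we have $\mu_n\{\delta_n\ge\epsilon\}=o(\mu_n(C_n))$. Otherwise apply Proposition~\ref{prop:limit} along a subsequence with $E_n=\{\delta_n\ge\epsilon\}$. The points $x_n$ of part (iii) satisfy $\delta_n(x_n)\to0$ by Step 1, a contradiction.

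Fix $\eta$ so small that $N\le2\eta$ forces $|z-v|<1/2$. At each point, at most one $v$ then has $N\le2\eta$. Apply Proposition~\ref{prop:energy} on the covering of $C_n$ that parametrizes all the local sections $z-v$. On the shell, $|\partial\log N|^2$ is bounded by a multiple of $|\theta|^2+|dz|^2$, and $\delta_n$ is bounded below. Hence the measure
\[\lambda_n'=\sum_v\mathbf 1_{N\le\eta}\;e(z-v)\]
on $C_n$ has total mass $o(\mu_n(C_n))$.
\end{step}

\begin{step}
\textit{Conclusion.}

Apply Proposition~\ref{prop:limit} with $E_n=C_n$ and $\lambda_n=|dz|^2+\lambda_n'$. For large $n$, the sections $s^{(n)}$ of Step 1 satisfy $N\le\eta$ over a fixed neighborhood of any given point of $Z_0$. Their energy there tends to $0$. By Proposition~\ref{prop:line}, $H$ fixes a nonzero vector of $V_\CC$. So does its conjugate $H_n$. As $H_n$ is a $\QQ$-group, it fixes a nonzero vector of $V_n\otimes\QQ$. This contradicts the hypothesis. \qed
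\end{step}

\subsection{Proof of Theorem~\ref{thm:vhs}(b)}
\setcounter{step}{0}

By Lemma~\ref{lem:fixed}, $\g$ is a reductive subvariation of $\mathrm{End}(\VV)$ whose complexification contains $\theta$. Since $\g$ is moving, it has no center and only one $\QQ$-simple factor.

Let $\g_\ZZ=\g\cap\mathrm{End}(V_\ZZ)$, and let $m_1\le\dots\le m_e$ be its successive minima at a point of $C$, where $e=\dim\g$. A nonzero element of $\g_\ZZ$ is not nilpotent, so it has an eigenvalue of absolute value at least $1$. Thus $m_1\ge1$. The covolume of $\g_\ZZ$ is constant on $C$, because $\det\g$ has type $(0,0)$. By Minkowski's second theorem, a bound for $m_e$ at one point gives a bound at all points.

It suffices to bound $m_e$. For suppose that $m_e\le R$ everywhere, and let $0\ne v\in V_\ZZ$. The $G$-stable subspace generated by $v$ is spanned by lattice vectors of norm at most $R^{\dim V}|v|$. If this number were less than $1$, the integral form $Q$ would vanish on that subspace. Hence $\ell(\VV)\ge R^{-\dim V}$.

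Suppose then that $\inf_{C_n}m_e\to\infty$ along a sequence of examples with a fixed $e$. Take $\Lambda_n=\Gamma_n$, and let $f_n$ be the period map followed by the zero section. Pass to a subsequence along which $\mu_n\{m_k\le R\}/\mu_n(C_n)$ converges for all integers $k$ and $R$. Let $k$ be the largest index for which the limit is positive for some $R$, and put $k=0$ if there is none. Then $k<e$, and there are $R_n\to\infty$ such that
\[O_n=\{m_{k+1}\ge R_n\}\quad\text{satisfies}\quad\mu_n(O_n)/\mu_n(C_n)\to1 .\]

We have $k>0$. Indeed, apply Proposition~\ref{prop:limit} with $E_n=O_n$. By Proposition~\ref{prop:mono}(iii), $m_1$ is bounded at the points $x_n$.

Fix $R$ such that $\{m_k\le R\}$ has positive limiting proportion. Let $q$ be the flat quadratic form on $\bigwedge^k\g$ induced by the trace form. Let $\Xi_n$ be the set of nonzero wedge products $\xi$ of $k$ elements of $\g_{n,\ZZ}$ with $|q(\xi)|\le R^{2k}$. We use the horizontal sections $s_\xi=\xi$ modulo $F^0$, for $\xi\in\Xi_n$.

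None of them vanishes on an open set. Otherwise $\xi$ would have type $(0,0)$ on all of $\tilde C_n$. Its orbit would then have constant norm and be finite. The corresponding subspace would be a proper nonzero ideal of $\g_n$, which is impossible.

Since $q(\xi)=\pm\sum_p(-1)^p|\xi^p|^2$, we have
\begin{equation}\label{eq:normxi}
|\xi|^2\le R^{2k}+4|s_\xi|^2 .
\end{equation}

\begin{step}
\textit{Take a limit with $E_n\subset O_n$, and let $\xi_n\in\Xi_n$ have bounded norm at the points $x_n$. Then $\xi_n$ is invariant up to sign under the $\gamma_{i,n}$, and $s_{\xi_n}$ tends to $0$ along $Z_0$.}

Pass to a subsequence such that $\g_n$ converges to a subspace $\g_\infty$ of $\mathrm{End}(V_\RR)$. It contains $\h$. We first show:
\begin{equation}\label{eq:type00}
\text{every $H$-fixed vector of $\textstyle\bigwedge^k\g_{\infty,\CC}$ has type $(0,0)$ along $Z_0$.}
\end{equation}
The Casimir operators of $\h_n$ on $\mathrm{End}(V_\CC)$ are conjugate to that of $\h$ and converge to it. They are semisimple, and they are invertible on $\g_n$ because $\g_n$ is moving. So a fixed polynomial with nonzero constant term annihilates their restrictions to $\g_n$. The same holds in the limit. Thus the centralizer of $\h$ in $\g_\infty$ is zero.

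On $\tilde C_n$, the operator $Y$ normalizes the semisimple algebra $\g_{n,\CC}$. So it acts there as its orthogonal projection to $\g_{n,\CC}$ does. Passing to the limit, at a point of $Z_0$ it acts on $\g_{\infty,\CC}$ as an element $Y_1\in\g_{\infty,\CC}$. It also normalizes $\h_\CC$, and acts there as an element $Y_2\in\h_\CC$. Then $Y_1-Y_2$ centralizes $\h$, so $Y_1=Y_2$. This proves \eqref{eq:type00}.

At $x_n$ we have $m_1\ge1$ and $m_{k+1}\to\infty$. A reduced basis of $\g_{n,\ZZ}$ shows that, for large $n$, all lattice vectors of $\bigwedge^k\g_n$ of bounded norm lie on one line. Therefore $\rho_n(u_i)\xi_n=\pm\xi_n$. Every limit of the $\xi_n$ is thus fixed by $H$, and has type $(0,0)$ along $Z_0$ by \eqref{eq:type00}.
\end{step}

\begin{step}
\textit{The energy is negligible.}

Take $\eta=1/2$. Let $S_n\subset C_n$ be the set where some $s_\xi$ satisfies $1/2\le N\le1$. By \eqref{eq:normxi}, such a $\xi$ has bounded norm. We have $\mu_n(S_n)=o(\mu_n(C_n))$, since otherwise Step 1 would fail for $E_n=S_n\cap O_n$ along a subsequence.

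Since $m_1\ge1$, at each point only boundedly many $\xi\in\Xi_n$ have $N\le1$. On the shell, $|\partial\log N|$ is bounded by a multiple of $|\theta|$. Apply Proposition~\ref{prop:energy} on the covering of $C_n$ with fiber $\Xi_n$. It shows that
\[\lambda_n=\sum_{\xi\in\Xi_n}\mathbf 1_{N\le1/2}\;e(s_\xi)\]
has total mass $o(\mu_n(C_n))$.
\end{step}

\begin{step}
\textit{Conclusion.}

Apply Proposition~\ref{prop:limit} with this $\lambda_n$ and with $E_n=O_n\cap\{m_k\le R\}$. Let $\xi_n$ be the wedge product of vectors realizing the first $k$ minima at $x_n$. Then $\xi_n\in\Xi_n$, and by Step 1 the sections $s_{\xi_n}$ satisfy the hypotheses of Proposition~\ref{prop:line}. Their components lie in $\bigwedge^k\g_{n,\CC}$. So $H$ fixes a nonzero vector of $\bigwedge^k\g_{\infty,\CC}$ of negative Hodge type. This contradicts \eqref{eq:type00}. \qed
\end{step}

\subsection{Proof of Theorem~\ref{thm:cycles}}

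Let $\WW$ be the variation $H_1(A,\ZZ)$, and let $G$ be its connected monodromy group. It is nontrivial because $A$ is not isotrivial, and anisotropic because $\mathcal B$ is a division algebra.

Let $H$ be a nontrivial connected semisimple $\QQ$-subgroup of $\Res_{K/\QQ}\SL_1(\mathcal B)$. Over $\overline\QQ$, the ambient group is a product of copies of $\SL_2$, which the Galois group permutes transitively. So $H$ maps onto every factor, and fixes no nonzero vector in the Lie algebra. By Goursat's lemma, $H$ is a product of copies of $\SL_2$, each embedded diagonally up to conjugation. It therefore contains $-1$. It follows that $\g$ is moving, and that $\bigwedge^kW_\QQ$ is moving for every odd $k$.

Let $W'\subset W_\QQ$ be a nonzero $G$-stable subspace. Since $W_\QQ$ is moving and $\g$ is $\QQ$-simple, $\g$ acts faithfully on $W'$. At a point where $\theta\ne0$, there is thus $w\in W'_\CC$ with $\theta w\ne0$. This vector lies in $W'_\CC$ and has pure type $(-1,0)$, so $Q(\theta w,\overline{\theta w})\ne0$. Hence $W'$ is not isotropic, and Theorem~\ref{thm:vhs}(b) gives $\ell(\WW)\ge c(g,d)$.

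Let $k=2\dim\zeta+1$, so that $1\le k\le2g-1$. Then $\nu_\zeta$ is a normal function for $\VV=\bigwedge^k\WW$, Tate-twisted to weight $-1$. A reduced basis gives $\ell(\VV)\ge c(g)\,\ell(\WW)^k$. Comparing the trace forms of the two representations gives
\[h(\VV)=\binom{2g-2}{k-1}h(\WW)\ge h_{\Fal}(A).\]
Theorem~\ref{thm:vhs}(a) completes the proof. \qed

\end{document}
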